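# The price of instance optimality in closeness testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a label-invariant test, designed with full knowledge of two discrete distributions $p\ne q$, detects their difference from $n$ samples. How many samples does a test with no prior knowledge need? Acharya, Das, Jafarpour, Orlitsky, Pan and Suresh (2012) placed the answer between $n^{7/6}$ and $n^{3/2}$, up to logarithms. We prove that it is $\Theta(n^{7/6})$, with no logarithmic factor, for both closeness testing and classification. For closeness testing with error probability $\delta$ and alphabet size $d$, it is
$$\Theta\Big(n+n\sqrt{\min\{d,n^{1/3}\}/\log(1/\delta)}\Big).$$
One explicit test, whose only tuning parameter is $\delta$, attains these bounds. We also determine, up to logarithms, how the price depends on the shape of $(p+q)/2$.

## 1. Introduction

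In closeness testing we draw equally many independent observations from unknown distributions $p$ and $q$ on $[d]$, where $2\le d\le\infty$, and test whether $p=q$. The worst-case rate under $L_1$ separation is known [6]. Diakonikolas and Kane [7] and Lam-Weil, Carpentier and Sriperumbudur [11] obtained rates that adapt to the shape of one distribution, and [11] gives a local minimax lower bound that matches up to logarithms.

These rates still depend on a choice of metric, and they are worst case over the direction of $p-q$. The question behind them is whether one test can do as well, on every pair, as the best test designed for that pair. Acharya et al. [1, 2] made this question precise; see also [3, §4].

Throughout, $0<\delta\le1/3$ and $L=\log(1/\delta)>1$. Tests may be randomized, and "$n$ samples" means $n$ from each distribution. A test has *level* $\delta$ if it rejects with probability at most $\delta$ whenever $p=q$. It is *symmetric* if its rejection probability is unchanged when one permutation of the alphabet is applied to both samples.

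**Definition.** A pair $(p,q)$ is *$(n,\delta)$-distinguishable* if some symmetric level-$\delta$ test with $n$ samples rejects it with probability at least $1-\delta$. This test, the *oracle*, may depend on $(p,q)$. Let $N^*(n,\delta,d)$ be the least $N$ for which a single level-$\delta$ test with $N$ samples rejects every $(n,\delta)$-distinguishable pair with probability at least $1-\delta$.

### Previous results

Acharya, Das, Jafarpour, Orlitsky and Pan [1] gave a test that is nearly as good as the oracle when $\delta\le\exp(-14n^{2/3})$. With Suresh [2], they proved that for constant $\delta$,
$$\widetilde\Omega(n^{7/6})\le N^*(n,\delta,\infty)\le\widetilde O(n^{3/2}),$$
and they proved the same bounds for classification. To my knowledge, neither bound has been improved.

Two neighbouring problems have since been solved up to logarithms. Blanc, Canonne and Waingarten [4] obtained a polylogarithmic competitive ratio for uniformity testing. Han, Niles-Weed, Shen and Wu [9] found the optimal regret against the symmetric oracle for estimating one distribution.

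### New results

Section 4 defines a symmetric level-$\delta$ test $\varphi_{N,\delta}$ with $N$ samples. It does not depend on $n$ or $d$. The letters $c,C$ denote positive absolute constants that may change from line to line. Numbered constants are fixed.

**Theorem 1.** The test $\varphi_{N,\delta}$ rejects every $(n,\delta)$-distinguishable pair with probability at least $1-\delta$ as soon as
$$N\ge Cn\left(1+\sqrt{\frac{\min\{d,n^{1/3}\}}{\log(1/\delta)}}\right).$$
For $n\ge C\log(1/\delta)$, this is the order of $N^*(n,\delta,d)$. In particular, $N^*(n,1/3,\infty)=\Theta(n^{7/6})$.

The restriction on $n$ is harmless, since no pair is distinguishable when $n<L/2$ (Section 6). On unbounded alphabets, the theorem shows that instance optimality up to a constant factor is possible exactly when $\log(1/\delta)\gtrsim n^{1/3}$.

The next result is local, in the spirit of [11]. For a distribution $r$, let $K_n(r)$ be the number of distinct values of $\lfloor\sqrt{nr_i}\rfloor$, $i\in[d]$.

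**Theorem 2.** Let $n\ge2$ and $K=K_n(r)$. Consider the $(n,1/3)$-distinguishable pairs with $(p+q)/2=r$.

1. If $N\ge Cn\sqrt K\log^{5/2}n$, then $\varphi_{N,1/3}$ rejects each of them with probability at least $2/3$.
2. If $K\ge C\log^3n$, then any level-$1/3$ test that does so needs $N\ge cn\sqrt K/\log^2n$, even if it knows $r$.

For example, the price $N/n$ is polylogarithmic when $r$ is uniform. It is $n^{1/(2a+4)}$, up to logarithms, when $r_i\propto i^{-a}$ with $a>1$ fixed.

A *classifier* receives $n$ observations from $p$, $n$ from $q$, and $n$ more from one of the two, and must say which. Call $(p,q)$ *$n$-classifiable* if some symmetric classifier errs with probability at most $1/3$ in both cases.

**Corollary 3.** For $n\ge C$, the least sample size with which a single classifier achieves error $1/3$ on all $n$-classifiable pairs is $\Theta\big(n\sqrt{\min\{d,n^{1/3}\}}\big)$.

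### Method

Suppose we have about $T$ times as many samples as the oracle, and view its data as a random thinning of ours. Its counts can take about $\sqrt n$ distinct values, although sampling noise leaves only about $n^{1/3}$ resolvable probability levels. Rounding the counts might discard information that the oracle uses.

The main new tool, Lemma 4, replaces rounding by an exact construction. Each symbol receives a random label, given which its thinned count is independent of its original count. Essentially only $n^{1/3}$ labels occur. The oracle therefore sees the symbols that share a label as if they were uniformly shuffled.

Within each such group, two explicit statistics capture the oracle's Rényi divergence up to a constant factor, at an additive cost of about $T^{-2}$ (Proposition 8). The oracle's total divergence must be at least of order $L$. So our test succeeds once $n^{1/3}/T^2\lesssim L$.

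Lemma 4 is in the spirit of exact common information [10]. Han and Niles-Weed [8] previously used permanents and elementary symmetric polynomials to study shuffled product measures. Our lower bounds refine the idea in [2] of using symbols that can be recognized from their counts.

## 2. Tools

Let $D_2(P\|Q)=\log\mathbb E_Q(dP/dQ)^2$. This divergence adds over independent components and does not increase under a Markov kernel. If a test rejects with probability at most $\alpha$ under $Q$ and at least $1-\beta$ under $P$, then Cauchy–Schwarz gives
$$D_2(P\|Q)\ge\log\big((1-\beta)^2/\alpha\big).\tag{1}$$

We use the permanent inequality of Carlen, Lieb and Loss [5, Theorem 1.1]. For $x_{ij}\ge0$ and a uniform permutation $\pi$ of $[m]$,
$$\mathbb E\prod_i x_{i\pi(i)}\le\prod_i\Big(\frac1m\sum_jx_{ij}^2\Big)^{1/2}.\tag{2}$$

A *sign* is a $\pm1$-valued random variable. Let $W$ be a sum of $k$ independent signs, centred and divided by $\sqrt k$. Hoeffding's lemma and its standard consequences give
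$$\mathbb Ee^{aW}\le e^{a^2/2},\qquad \mathbb EW^4\le16,\qquad \mathbb Ee^{\lambda W^2}\le(1-2\lambda)^{-1/2}\quad(0\le\lambda<\tfrac12).\tag{3}$$

For $\eta\in[0,1]$ and $x\ge0$, put
$$F_\eta(x)=\log\big(1+\eta(e^x-1)\big).$$
This function is nondecreasing in both variables, convex in $x$, concave in $\eta$, and zero when either variable is zero. Hence, for $\theta\in[0,1]$,
$$F_\eta(\theta x)\le\theta F_\eta(x)\le F_{\theta\eta}(x),\qquad F_\eta(x)\ge\eta x.\tag{4}$$

## 3. Exact compression of binomial thinning

Fix integers $T\ge4$ and $j\ge1$, and let $\bar M=T(j+1)^2$. Given an integer $M\in[Tj^2,\bar M)$, generate a *label* $(j,z,s)$ as follows.

Draw $x\sim\mathrm{Bin}(M,1/T)$ and put
$$z=\lfloor x/j\rfloor-j,\qquad b=\min\{\bar M,\ j(j+z+1)\}.$$
Thus $b$ is determined by $(j,z)$, and $0<b-x\le j$. Now draw $b-x$ balls without replacement from an urn of $\bar M-x$ balls, of which $\bar M-M$ are red. Let $s$ be the number of red balls drawn.

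**Lemma 4.**

(a) The conditional law of $x$ given the label is a distribution $\psi_{j,z,s}$ on $\{0,\dots,b\}$ that does not depend on $M$.

(b) The label $(j,z,s)$ has probability at most $Ce^{-|z|-s}$.

*Proof.* (a) Put $h=\bar M-M$. For $x\le M$, the probability of $(x,s)$ is
$$\binom Mx(T-1)^{-x}(1-1/T)^M\,\frac{\binom{b-x}s\binom{\bar M-b}{h-s}}{\binom{\bar M-x}h}.$$
Since $\binom{\bar M}h\binom Mx=\binom{\bar M}x\binom{\bar M-x}h$, this equals
$$\left[\binom{\bar M}x(T-1)^{-x}\binom{b-x}s\right]\cdot\left[(1-1/T)^M\binom{\bar M-b}{h-s}\Big/\binom{\bar M}h\right].$$
The last formula is also correct for $M<x\le\bar M$. Indeed, it vanishes unless $s\le b-x$ and $h-s\le\bar M-b$, and these two conditions force $x\le M$.

Given $(z,s)$, the second bracket does not depend on $x$. The first bracket and the range $\{x\le\bar M:\lfloor x/j\rfloor=j+z\}$ do not depend on $M$. This proves (a).

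(b) We have $|z|\le|x-M/T|/j+4$ and $M/T\le4j^2$. Apply the bound $\mathbb Ee^{a(x-M/T)}\le\exp\big((M/T)(e^a-1-a)\big)$ at $a=\pm2/j$ to get $\mathbb Ee^{2|z|}\le C$.

If $x\le\bar M/2$, the fraction of red balls is at most $4/j$. Hoeffding's comparison with sampling with replacement then gives
$$\mathbb E[e^s\mid x]\le(1+4(e-1)/j)^j\le e^7.$$
If $x>\bar M/2$, then $x>2j^2$, so $s\le j\le z$. Therefore $\mathbb Ee^{|z|+s}\le C$, and Markov's inequality gives (b). ∎

## 4. The test

**Step 1: signs.** Draw independent $N_1,N_2\sim\mathrm{Poi}(N/2)$, and accept if either exceeds $N$. Otherwise pool $N_1$ observations from $p$ and $N_2$ from $q$. Let $M_i$ be the pooled count of symbol $i$. Give each occurrence the sign $+1$ if it came from $p$ and $-1$ otherwise. List each symbol's signs in uniformly random order.

**Step 2: resolution.** Define
$$m_j(T)=\#\{i:Tj^2\le M_i<T(j+1)^2\},\qquad \mathcal D(T)=\sum_{j\ge1}\log^4(1+m_j(T)).$$
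Let $T$ be the least of $4,8,16,\dots$ with $\mathcal D(T)\le LT^2$.

**Step 3: groups.** Label the observed symbols independently. Each label carries two parameters, $k$ and $\theta$.

- If $1\le M_i<T$, the symbol is *light*. Its label is $M_i$, with $k=M_i$ and $\theta=1/(32T)$.
- If $M_i\ge T$, the symbol is *heavy*. Its label $(j,z,s)$ is generated from $M_i$ as in Section 3, with $k=Tj^2$ and $\theta=b/(32k)$.

In both cases $k\le M_i$ and $0<\theta\le1/8$. A *group* is a nonempty set consisting of all symbols with a given label. At most one group has $k=1$.

**Step 4: statistics.** Let $H(z)=e^{z^2/8}-1$. Let $a_k=\mathbb EH(Z)$, where $Z$ is a sum of $k$ independent fair signs divided by $\sqrt k$.

Consider a group $G$ of size $m$. For $i\in G$, let $Z_i$ be the sum of the first $k$ signs of $i$, divided by $\sqrt k$. Let $Z_G=m^{-1/2}\sum_{i\in G}Z_i$. Put
$$\eta_0=\frac\theta{\sqrt m},\quad w_0=1-\theta^2,\qquad \eta_\ell=\min\Big\{1,\frac{2^\ell}{\sqrt m}\Big\},\quad w_\ell=\theta^22^{-\ell}\quad(\ell\ge1),$$
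and define
$$U_G=\sqrt{1-2\theta}\;e^{\theta Z_G^2},\qquad V_G=\sum_{\ell\ge0}w_\ell\prod_{i\in G}\frac{1+\eta_\ell H(Z_i)}{1+\eta_\ell a_k}.$$

**Reject if $\prod_GU_G\ge2/\delta$ or $\prod_GV_G\ge2/\delta$.**

For the analysis, imagine carrying out all the steps even when $N_1$ or $N_2$ exceeds $N$. Put
$$r=(p+q)/2,\qquad \varepsilon_i=(p_i-q_i)/(p_i+q_i),$$
ignoring symbols with $r_i=0$. The counts $M_i\sim\mathrm{Poi}(Nr_i)$ are independent.

Let $\mathcal S$ consist of the counts and the labels. It does not include the auxiliary binomial variables $x_i$ used to generate the labels. The law of $\mathcal S$ depends only on $r$. Given $\mathcal S$, all signs are independent, and those of symbol $i$ have mean $\varepsilon_i$.

If $p=q$, both products have conditional expectation at most $1$, by (3) and the definition of $a_k$. Markov's inequality shows that the test has level $\delta$.

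## 5. Analysis of one group

### A single symbol

**Lemma 5.** There is $c_1\in(0,1/32]$ with the following property. Let $k\ge2$ and $\eta\in(0,1]$. Let $Z$ be a sum of $k$ independent signs of mean $\varepsilon$, divided by $\sqrt k$. Then
$$\mathbb E_\varepsilon\frac{1+\eta a_k}{1+\eta H(Z)}\le\exp\big(\eta^2-c_1F_\eta(c_1k\varepsilon^2)\big).$$

*Proof.* Assume $\varepsilon\ge0$. Put $t=k\varepsilon^2$ and $f=1/(1+\eta H(Z))$. By (3), $a_k\le1$ and $\mathbb E_0H(Z)^2\le1$. Since $1/(1+x)\le1-x+x^2$ for $x\ge0$,
$$\mathbb E_0f\le1-\eta a_k+\eta^2.$$

First suppose $t\le1$. The likelihood ratio of $Y=Z^2$ with respect to $\varepsilon=0$ is
$$\Lambda(Y)=(1-\varepsilon^2)^{k/2}\cosh\big(\sqrt{kY}\operatorname{artanh}\varepsilon\big).$$
The prefactor is at least $1/2$, so $d\Lambda/dY\ge t/4$. Also $-df/dY\ge(\eta/8)e^{-Y/8}$. With $Y'$ an independent copy of $Y$,
$$\mathbb E_0f-\mathbb E_\varepsilon f=-\mathrm{Cov}_0(\Lambda,f)\ge\frac{\eta t}8\,\mathbb E_0\big[(Y'-Y)(e^{-Y/8}-e^{-Y'/8})\big].$$
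The last expectation is positive for each $k\ge2$, because $Y$ is not constant. Its lower limit as $k\to\infty$ is positive by the central limit theorem. It is therefore at least an absolute constant.

The laws of $Y$ have monotone likelihood ratio in $\varepsilon\in[0,1)$, so $\mathbb E_\varepsilon f$ is nonincreasing on $[0,1]$. Hence, for all $t$,
$$(1+\eta a_k)\mathbb E_\varepsilon f\le\exp\big(\eta^2-c\eta\min\{t,1\}\big).$$
For $t\le96$ we have $F_\eta(t/32)\le20\eta\min\{t,1\}$, which proves the lemma in this range.

Now suppose $t>96$, and let $v=\eta(e^{t/32}-1)\ge15\eta$. By (3), $\mathbb P(|Z|\le\sqrt t/2)\le e^{-t/8}$. Thus
$$(1+\eta a_k)\mathbb E_\varepsilon f\le(1+\eta)\frac{1+e^{-t/8}v}{1+v}\le\frac{(1+\eta)^2}{1+v}\le(1+v)^{-1/2},$$
where we used $(1+\eta)^4\le1+15\eta$. Since $\log(1+v)=F_\eta(t/32)$, the proof is complete. ∎

### The shuffled experiment

Fix $\varepsilon_1,\dots,\varepsilon_m\in[-1,1]$, an integer $b\ge1$, and $u\in(0,1]$. For each $i$, write a word of $b$ independent signs of mean $\varepsilon_i$. Independently keep each sign with probability $u$, and otherwise replace it by $0$. Output the $m$ words in uniformly random order.

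Let $R$ be the divergence $D_2$ of the output law from the output law when all $\varepsilon_i$ are zero. The likelihood ratio of a word $(\sigma_t)$ from symbol $i$ is $\prod_t(1+\varepsilon_i\sigma_t)$. So, with $y_i=\sqrt{ub}\,\varepsilon_i$,
$$e^R=\mathbb E_\pi\prod_i(1+u\varepsilon_i\varepsilon_{\pi(i)})^b\le\mathbb E_\pi\exp\Big(\sum_iy_iy_{\pi(i)}\Big).\tag{5}$$

**Lemma 6.** Let $\Phi(\eta)=\sum_iF_\eta(4y_i^2)$, and let $\eta\in(0,1]$ and $\kappa>0$. If $\eta=1$ or $\Phi(\eta)\le\kappa m\eta^2$, then
$$R\le\frac4m\Big(\sum_iy_i\Big)^2+\frac{3+\kappa}2\,\Phi(\eta).$$

*Proof.* By (5), $R\le\sum y_i^2$. This settles the case $\eta=1$.

Put $h_i=e^{2y_i^2}-1$, so that $h_i\ge2y_i^2e^{y_i^2}$. Then
$$e^{2y_iy_j}-1-2y_iy_j\le2y_i^2y_j^2e^{y_i^2+y_j^2}\le h_ih_j/2.$$
Applying (2) to (5), and then $\log x\le x-1$, gives
$$R\le\frac1{2m}\sum_{i,j}(e^{2y_iy_j}-1)\le\frac1m\Big(\sum_iy_i\Big)^2+\frac1{4m}\Big(\sum_ih_i\Big)^2.\tag{6}$$

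Let $B=\{i:\eta h_i>1\}$. The quantity $F_\eta(4y_i^2)=\log(1+\eta h_i(h_i+2))$ is at least $2y_i^2$ for $i\in B$, and at least $\eta h_i$ for $i\notin B$. Hence
$$\sum_{i\in B}y_i^2\le\Phi(\eta)/2,\qquad\sum_{i\notin B}h_i\le\Phi(\eta)/\eta.$$
The set $B$ holds the largest of the $|y_i|$. So if $|B|\ge m/2$, then $R\le\sum y_i^2\le\Phi(\eta)$.

Otherwise, shuffle $B$ and its complement separately. This can only increase the divergence. Use the bound $\sum y_i^2$ on $B$ and (6) on its complement, together with
$$\Big(\sum_{i\notin B}y_i\Big)^2\le2\Big(\sum_iy_i\Big)^2+m\sum_{i\in B}y_i^2.$$
We obtain
$$R\le3\sum_{i\in B}y_i^2+\frac4m\Big(\sum_iy_i\Big)^2+\frac{\Phi(\eta)^2}{2m\eta^2},$$
which implies the claim. ∎

Symbols seen only once need a separate estimate.

**Lemma 7.** If $b=1$ and $u\le1/82$, then $R\le1+41u\mu^2$, where $\mu=m^{-1/2}\sum_i\varepsilon_i$.

*Proof.* Let $e_\ell$ be the elementary symmetric polynomials in the $\varepsilon_i$. Expanding the equality in (5) gives
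$$e^R=\sum_{\ell=0}^mu^\ell e_\ell^2\Big/\binom m\ell.$$
For complex $z$,
$$\Big|\prod_i(1+z\varepsilon_i)\Big|^2\le\exp\big(2\sqrt m\,|\mu z|+m|z|^2\big).$$
For $\ell\ge1$, the right side is at most $e^{3\ell}$ on the circle $|z|^2=\ell^2/(m(\ell+\mu^2))$. Cauchy's coefficient estimate and $\binom m\ell\ge(m/\ell)^\ell$ yield
$$e_\ell^2\Big/\binom m\ell\le e^{3\ell}(1+\mu^2/\ell)^\ell\le41^\ell\big(1+\mu^{2\ell}/\ell!\big).$$
Summing over $\ell$ gives $e^R\le1+e^{41u\mu^2}$. ∎

### The comparison

Set $\rho=c_1/128$. Given $\mathcal S$, attach to each group $G$ the shuffled experiment with means $(\varepsilon_i)_{i\in G}$ and these parameters:

- for a light group, $b=k$ and $u=\rho/T$;
- for a heavy group, $b$ is the value determined by its label, and $u=\rho$.

In both cases $ub=c_1\theta k/4$. Let $R_G$ be the divergence of this experiment, and let
$$\gamma_G=-\log\mathbb E_{p,q}[1/U_G\mid\mathcal S],\qquad\gamma'_G=-\log\mathbb E_{p,q}[1/V_G\mid\mathcal S].$$

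**Proposition 8.** There are absolute constants $C_1,C_2>0$ such that every group satisfies
$$R_G\le2\gamma_G+C_1\gamma'_G+C_2\theta^2+2\cdot\mathbf 1\{k=1\}.$$

*Proof.* All expectations are conditional on $\mathcal S$. Let $\mu=\sqrt{k/m}\sum_{i\in G}\varepsilon_i$ and $\nu=\frac1m\sum_{i\in G}\varepsilon_i^2$. Then $Z_G=\mu+W$, where $W$ satisfies (3) and $\mathbb EW^2=1-\nu$. By Cauchy–Schwarz and $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
$$\mathbb Ee^{-\theta Z_G^2}\le e^{-\theta\mu^2}\big(\mathbb Ee^{-4\theta\mu W}\big)^{1/2}\big(\mathbb Ee^{-2\theta W^2}\big)^{1/2}\le\exp\big(-\theta\mu^2+4\theta^2\mu^2-\theta(1-\nu)+16\theta^2\big).$$
Since $\theta\le1/8$ and $(1-2\theta)^{-1/2}\le e^{\theta+2\theta^2}$, it follows that
$$\theta\mu^2\le2\gamma_G+2\theta\nu+36\theta^2.\tag{7}$$

If $k=1$, then $V_G=1$ and $\gamma'_G=0$. Lemma 7 gives $R_G\le1+\theta\mu^2$, and (7) finishes this case.

Suppose $k\ge2$, and put $\Gamma(\eta)=c_1\sum_{i\in G}F_\eta(c_1k\varepsilon_i^2)$. Keeping one term of $V_G$ and applying Lemma 5 gives
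$$\gamma'_G\ge\Gamma(\eta_\ell)-m\eta_\ell^2+\log w_\ell\qquad\text{for every }\ell\ge0.\tag{8}$$
Since $4y_i^2=\theta c_1k\varepsilon_i^2$, the inequalities (4) give
$$c_1\Phi(\eta)\le\theta\Gamma(\eta)\le\Gamma(\theta\eta),\qquad\Gamma(\eta_\ell)\ge\Gamma(\eta_0)\ge c_1^2\theta\nu.\tag{9}$$

Let $\zeta_\ell=\min\{1,2^\ell/\sqrt m\}$, so that $\eta_0=\theta\zeta_0$ and $\eta_\ell=\zeta_\ell$ for $\ell\ge1$. Put $\kappa=8/c_1$. Choose the least $\ell\ge0$ for which $\zeta_\ell=1$ or $\Phi(\zeta_\ell)\le\kappa m\zeta_\ell^2$. By (9), $c_1\Phi(\zeta_\ell)\le\Gamma(\eta_\ell)$. Lemma 6, (7) and (9) now give
$$R_G\le\theta\mu^2+C\Gamma(\eta_\ell)\le2\gamma_G+36\theta^2+C\Gamma(\eta_\ell).$$

It remains to show that $\Gamma(\eta_\ell)\le2(\gamma'_G+3\theta^2)$. For $\ell=0$, this follows from (8), because $m\eta_0^2-\log w_0\le3\theta^2$.

For $\ell\ge1$, minimality gives $\Phi(\zeta_\ell)\ge\Phi(\zeta_{\ell-1})>\kappa4^{\ell-1}$. So $\Gamma(\eta_\ell)\ge2\cdot4^\ell/\theta$ by (9). On the other hand,
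$$m\eta_\ell^2-\log w_\ell\le4^\ell+\ell+2\log(1/\theta)\le4^\ell/\theta.$$
Thus (8) gives $\gamma'_G\ge\Gamma(\eta_\ell)/2$. ∎

## 6. The upper bound

We first bound the total additive cost $\Theta=\sum_G\theta_G^2$.

**Lemma 9.** With probability at least $1-\delta/8$, we have $\Theta\le CL$.

*Proof.* Condition on the counts. For each possible label $g$, let $\lambda_g$ be the expected number of symbols that receive it.

Distinct labels must be carried by distinct symbols, and symbols are labelled independently. So the probability that all labels in a finite set occur is at most the product of their $\lambda_g$. Dropping from the set the labels with $\lambda_g>1$ improves this to the product of the $\min\{1,\lambda_g\}$. Expanding the product below therefore gives
$$\mathbb Ee^\Theta=\mathbb E\prod_g\big(1+(e^{\theta_g^2}-1)\mathbf 1\{g\text{ occurs}\}\big)\le\exp\Big(2\sum_g\theta_g^2\min\{1,\lambda_g\}\Big).$$

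Light labels contribute at most $1$ to the last sum. A heavy label has $\theta_g\le(2+|z|)/T$. By Lemma 4(b), heavy labels contribute at most
$$\frac1{T^2}\sum_{j\ge1}\sum_{z\in\mathbb Z,\,s\ge0}(2+|z|)^2\min\{1,Cm_j(T)e^{-|z|-s}\}\le\frac{C\,\mathcal D(T)}{T^2}\le CL.$$
Markov's inequality completes the proof. ∎

**Proposition 10.** There is an absolute constant $C_0$ with the following property. If $(p,q)$ is $(n,\delta)$-distinguishable and $N\ge4C_0n$, then $\varphi_{N,\delta}$ accepts $(p,q)$ with probability at most
$$\frac\delta2+\mathbb P\Big(T>\frac N{C_0n}\ \text{ and }\ \sum_iM_i\le2N\Big).$$

*Proof.* We compare $(p,q)$ with the null pair $(r,r)$. Since $p,q\le2r$, the oracle's guarantee implies $1-\delta\le4^n\delta$, and hence $L\le2n$. Let $A$ be a large odd constant, and put $C_0=4A/\rho$ and $\tau=4An/N$.

*Amplifying the oracle.* Suppose each pooled observation is kept with probability $\tau$. This leaves two independent samples of size $\mathrm{Poi}(2An)$. Accept if either has fewer than $An$ observations. Otherwise order them randomly, run the oracle on $A$ disjoint batches, and take the majority.

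Since $4\delta(1-\delta)\le\delta^{1/10}$, the errors of this procedure at $(r,r)$ and at $(p,q)$ sum to at most
$$2\big(4\delta(1-\delta)\big)^{A/2}+2e^{-An/4}\le4e^{-AL/20}.$$
By symmetry of the oracle, the procedure is a randomized function of the *profile* of the thinned data. The profile is the multiset, over the observed symbols, of the pairs (number of $+$ signs, number of $-$ signs).

*Coupling the thinning to the labels.* Let $\mathcal E=\{T\le N/(C_0n)\}$. This event depends only on the counts, and on it $\tau\le\rho/T$.

On $\mathcal E$, thin a heavy symbol $i$ by taking its first $x_i$ signs and keeping each with probability $\tau T$. Here $x_i$ is the auxiliary variable from Section 3. For light symbols, and for all symbols off $\mathcal E$, keep each sign with probability $\tau$.

Given the counts, the numbers of retained signs are independent $\mathrm{Bin}(M_i,\tau)$ variables, and the choice of retained positions is independent of the signs. So the thinned data have the law considered above.

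Let $\alpha(\mathcal S)$ and $\beta(\mathcal S)$ be the conditional errors of the amplified oracle. The law of $\mathcal S$ is the same under both hypotheses. By Markov's inequality, outside an event of probability $4e^{-AL/40}$,
$$\alpha(\mathcal S)+\beta(\mathcal S)\le e^{-AL/40}.\tag{10}$$

*Reduction to shuffled experiments.* Fix a value of $\mathcal S$ in $\mathcal E$. By Lemma 4(a), the $x_i$ in a heavy group with label $g$ are independent with the **same** law $\psi_g$. They are also independent of the signs.

The thinned profile can therefore be generated from the groups' independent shuffled experiments, by the following rule:

1. In each heavy group with label $g$, truncate every word to an independent length drawn from $\psi_g$.
2. Keep each remaining nonzero sign, in every group, with probability $\tau T/\rho$.
3. Record the profile.

This rule does not depend on the hypothesis. So when (10) holds, data processing and (1) give
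$$\sum_GR_G\ge AL/40-\log4.$$

*Conclusion.* Suppose also that $\Theta\le CL$, as in Lemma 9. Put $\gamma=\sum_G\gamma_G$ and $\gamma'=\sum_G\gamma'_G$. Summing Proposition 8 over the groups gives
$$2\gamma+C_1\gamma'\ge AL/40-CL,$$
where $C$ does not depend on $A$. For large $A$, this forces $\max\{\gamma,\gamma'\}\ge2L+\log16$.

The groups are conditionally independent. By Markov's inequality applied to the reciprocal of the appropriate product, the conditional probability that both products are below $2/\delta$ is at most
$$(2/\delta)e^{-\max\{\gamma,\gamma'\}}\le\delta/8.$$

Three exceptional events remain: failure of (10), failure of the bound in Lemma 9, and $\max\{N_1,N_2\}>N$. The last has probability at most $2e^{-N/6}$. For large $A$, each of the three has probability at most $\delta/8$. Finally, $\max\{N_1,N_2\}\le N$ implies $\sum M_i\le2N$. ∎

**Proof of the upper bound in Theorem 1.** Let $T_*\ge4$ be the largest power of two not exceeding $N/(C_0n)$, and write $m_j=m_j(T_*)$. If $\sum M_i\le2N$, then
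$$\sum_jj^2m_j\le4C_0n.\tag{11}$$
Take $J=\lceil n^{1/3}\rceil$. The $m_j$ are integers, so Hölder's inequality gives
$$\sum_jm_j^{1/4}\le\Big(\sum_jj^2m_j\Big)^{1/4}\Big(\sum_{j\le J}j^{-2/3}\Big)^{3/4}+J^{-2}\sum_jj^2m_j\le Cn^{1/3}.$$
Also $\sum_jm_j^{1/4}\le d$. Since $\log^4(1+m)\le Cm^{1/4}$, we get $\mathcal D(T_*)\le C\min\{d,n^{1/3}\}$.

For $N$ as in the theorem, this is at most $LT_*^2$. Hence $T\le T_*$, and the second term in Proposition 10 is zero. ∎

## 7. The lower bound in Theorem 1

Let $K\ge1$ be an integer with $2K\le d$ and $n\ge C_3K^2(K+L)$, where $C_3$ is large. On $[2K]$ define
$$r_i=\frac{2K+i}{6K^2+K}.$$
These probabilities are at least $2/(7K)$, and they are at least $1/(7K^2)$ apart.

Put $\beta=12\sqrt{L/n}$, which is at most $2/7$. For $\sigma\in\{\pm1\}^{2K}$ with $\sigma_{2j}=-\sigma_{2j-1}$ for all $j$, let $p_\sigma=r+\beta\sigma/K$. This is a probability vector.

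*Each pair $(p_\sigma,r)$ is $(n,\delta)$-distinguishable.* Call the two samples $(X_t)$ and $(Y_t)$. Let $\hat q$ be the empirical distribution of $Y_1,\dots,Y_{\lfloor n/2\rfloor}$. For each symbol $x$, set $f(x)=\sigma_i$, where $i$ is the least index minimizing $|r_i-\hat q_x|$. Reject if the average of $f(X_t)-f(Y_t)$ over $t>\lfloor n/2\rfloor$ is at least $\beta/2$. This test is symmetric.

Given $f$, Hoeffding's inequality bounds the probability of each one-sided deviation of size $\beta/2$ by $e^{-n\beta^2/64}\le\delta/2$. Under every null pair the mean is zero, so the test has level $\delta$.

Under $(p_\sigma,r)$, the mean is $(\beta/K)\sum_if(i)\sigma_i$. This is at least $\beta$ unless $f(i)\ne\sigma_i$ for more than $K/2$ indices. In that case $\|\hat q-r\|_1\ge1/(28K)$. By Hoeffding's inequality and a union bound over subsets of $[2K]$, this has probability at most $4^Ke^{-cn/K^2}\le\delta/2$. The claim follows.

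*No single test detects all these pairs cheaply.* Let $P$ be the law of $N$ samples from $(p_\sigma,r)$ with $\sigma$ uniformly random, and let $Q$ be the law under $(r,r)$. Then
$$e^{D_2(P\|Q)}=\mathbb E_{\sigma,\sigma'}\Big(1+\frac{\beta^2}{K^2}\sum_i\frac{\sigma_i\sigma'_i}{r_i}\Big)^N.$$
The inner sum consists of $K$ independent fair signs with coefficients at most $7K$. Therefore
$$D_2(P\|Q)\le\min\{7N\beta^2,\ 25N^2\beta^4/K\}.$$
By (1), a successful test requires $D_2(P\|Q)\ge\log((1-\delta)^2/\delta)\ge L/4$. Hence
$$N\ge cn\max\{1,\sqrt{K/L}\}.$$
Assume $n\ge2C_3L$. If $L>n^{1/3}$, take $K=1$. Otherwise take $K=\max\{1,\lfloor c\min\{d,n^{1/3}\}\rfloor\}$ with $c$ small. This proves the lower bound. ∎

## 8. Proof of Theorem 2

If $M$ is Poisson or binomial with mean $\lambda$, and $t\ge1$, then
$$\mathbb P\big(|\sqrt M-\sqrt\lambda|>t\big)\le C\lambda e^{-t}.\tag{12}$$
For $\lambda\ge1$, this follows from the Chernoff bound $2e^{-t^2}$. For $\lambda<1$, the event implies $M>t^2$, and $\mathbb P(M\ge k)\le\lambda/k!$ for all $k\ge1$.

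Call $\{i:\lfloor\sqrt{nr_i}\rfloor=j\}$ *cell $j$*. Let $\Delta=\lceil C_4\log n\rceil$, with $C_4$ large.

### Upper bound

Take $T_*$ as in Section 6, so that $N/T_*\le2C_0n$. By (12), outside an event of probability $CNe^{-\Delta\sqrt{T_*}}\le Cne^{-\Delta}\le1/6$, every symbol satisfies
$$\big|\sqrt{M_i/T_*}-\sqrt{Nr_i/T_*}\big|\le\Delta.$$
Each cell then contributes to at most $C\Delta$ of the numbers $m_j(T_*)$. If also $\sum M_i\le2N$, then (11) gives $m_j(T_*)\le4C_0n$.

It follows that $\mathcal D(T_*)\le CK\log^5n\le LT_*^2$, so $T\le T_*$. Proposition 10 bounds the acceptance probability by $1/6+1/6$.

### Lower bound

*Choosing cells.* Let $\omega_j$ be the $r$-mass of cell $j$. Call $j$ a *peak* if $\omega_j\ge1/n$ and $\omega_{j'}\le\omega_je^{|j-j'|/\Delta}$ for all $j'$.

A nonempty cell $j_0\ge1$ has $\omega_{j_0}\ge1/n$. By the triangle inequality, any $j$ maximizing $\omega_je^{-|j-j_0|/\Delta}$ is a peak. It lies within $\Delta\log n$ of $j_0$, because $\omega_j\le1$.

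Choose a maximal set $J$ of peaks at mutual distances greater than $2\Delta$, and let $k=|J|$. Every nonempty cell $j_0\ge1$ is within $\Delta\log n+2\Delta$ of $J$. Hence $k\ge cK/\log^2n$. By the assumption on $K$, we may take $k/\Delta$ to exceed any prescribed constant.

*The alternatives.* Let $v=(\sqrt{\omega_j})_{j\in J}$, so $\|v\|_2\le1$. For $\sigma\in\{\pm1\}^J$, let $\phi_\sigma$ equal $\sigma_j/\sqrt{\omega_j}$ on cell $j\in J$, and zero elsewhere. Put
$$\varepsilon_\sigma=\beta(\phi_\sigma-v\cdot\sigma),\qquad\beta^2=\frac{C_5\Delta}{nk},$$
with $C_5$ large. Then $\mathbb E_r\varepsilon_\sigma=0$ and $|\varepsilon_\sigma|\le2\beta\sqrt n\le1$. So $p_\sigma=r(1+\varepsilon_\sigma)$ and $q_\sigma=r(1-\varepsilon_\sigma)$ are distributions with midpoint $r$.

By Chebyshev's inequality, at least $99\%$ of the $\sigma$ satisfy $|v\cdot\sigma|\le10$. We show that these give $(n,1/3)$-distinguishable pairs.

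*The oracle.* For each $t\le\lfloor n/2\rfloor$, choose $X_t$ or $Y_t$ by a fair coin. Let $\hat r$ be the empirical distribution of the chosen observations. Put $f(i)=\sigma_j/\sqrt{\omega_j}$ if $|\sqrt{n\hat r_i}-j|\le\Delta$ for some $j\in J$, and $f(i)=0$ otherwise.

For the remaining $n_2\ge n/2$ indices, let $\xi_t=f(X_t)-f(Y_t)$. Reject if $\sum\xi_t>2(\sum\xi_t^2)^{1/2}$. This test is symmetric. Under any null pair, given $f$, the $\xi_t$ are independent and symmetric. Conditioning on their absolute values and applying Chebyshev's inequality shows that the level is at most $1/4$.

Under $(p_\sigma,q_\sigma)$, (12) shows that with probability at least $0.99$ every symbol satisfies $|\sqrt{n\hat r_i}-\sqrt{nr_i}|\le\Delta-1$. On this event $f=\phi_\sigma$ on the cells in $J$, and the peak property gives
$$\mathbb E_rf^2\le\sum_{j\in J}\ \sum_{|j'-j|\le2\Delta}\omega_{j'}/\omega_j\le37\Delta k.$$
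Given such an $f$, and with $k/\Delta$ large,
$$\mathbb E\xi_t=2\beta\big(k-(v\cdot\sigma)\mathbb E_rf\big)\ge\beta k,\qquad\mathbb E\xi_t^2\le4\mathbb E_rf^2\le148\Delta k.$$
Thus $n_2(\mathbb E\xi_t)^2/\mathbb E\xi_t^2\ge C_5/296$. For large $C_5$, Chebyshev's inequality for $\sum\xi_t$ and Markov's inequality for $\sum\xi_t^2$ give conditional rejection probability at least $0.9$. So the pair is distinguishable.

*The mixture.* Let $P$ be the law of $N$ samples from $(p_\sigma,q_\sigma)$ with $\sigma$ uniform, and let $Q$ be the law under $(r,r)$. A test as in the theorem rejects with probability at least $0.66$ under $P$. By (1), $D_2(P\|Q)\ge\log1.3$.

The matrix $I-vv^{\top}$ has operator norm at most $1$, so
$$e^{D_2(P\|Q)}=\mathbb E_{\sigma,\sigma'}\big(1+\beta^2\sigma^\top(I-vv^\top)\sigma'\big)^{2N}\le\exp(2N^2\beta^4k).$$
Therefore $N\ge cn\sqrt k/\Delta\ge cn\sqrt K/\log^2n$. ∎

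## 9. Proof of Corollary 3

We use two reductions. The close connection between the two problems goes back to [2].

*A test gives a classifier.* Run the test on the third sample and the $q$-sample, and answer "$p$" exactly when it rejects. The errors are those of the test.

*A classifier gives a test.* Let $a$ and $a'$ be the probabilities that the classifier answers "$p$" when its three samples come from $(p,q,p)$ and $(p,q,q)$ respectively. If $p=q$, then $a=a'$. If the classifier has error at most $1/3$ on $(p,q)$, then $a-a'\ge1/3$. Estimate each probability from $54$ independent runs, and reject if the estimated difference is at least $1/6$. By Chebyshev's inequality, both errors are at most $1/3$.

Both reductions preserve symmetry, use no knowledge of the pair, and change the sample size by at most a constant factor. Applying them to the oracle and to the universal procedure transfers both bounds of Theorem 1, with $\delta=1/3$, to classification. ∎

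## References

1. J. Acharya, H. Das, A. Jafarpour, A. Orlitsky, S. Pan. Competitive closeness testing. *COLT 2011*, PMLR 19, 47–68.
2. J. Acharya, H. Das, A. Jafarpour, A. Orlitsky, S. Pan, A. T. Suresh. Competitive classification and closeness testing. *COLT 2012*, PMLR 23, 22.1–22.18.
3. S. Balakrishnan, L. Wasserman. Hypothesis testing for high-dimensional multinomials: a selective review. *Ann. Appl. Stat.* 12 (2018). arXiv:1712.06120.
4. G. Blanc, C. L. Canonne, E. Waingarten. Instance-optimal uniformity testing and tracking. arXiv:2508.02637 (2025).
5. E. Carlen, E. H. Lieb, M. Loss. An inequality of Hadamard type for permanents. *Methods Appl. Anal.* 13 (2006), 1–18.
6. S.-O. Chan, I. Diakonikolas, G. Valiant, P. Valiant. Optimal algorithms for testing closeness of discrete distributions. *SODA 2014*, 1193–1203.
7. I. Diakonikolas, D. M. Kane. A new approach for testing properties of discrete distributions. *FOCS 2016*, 685–694.
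8. Y. Han, J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341 (2024).
9. Y. Han, J. Niles-Weed, Y. Shen, Y. Wu. Besting Good–Turing: optimality of non-parametric maximum likelihood for distribution estimation. arXiv:2509.07355 (2025).
10. G. R. Kumar, C. T. Li, A. El Gamal. Exact common information. *ISIT 2014*.
11. J. Lam-Weil, A. Carpentier, B. K. Sriperumbudur. Local minimax rates for closeness testing of discrete distributions. *Bernoulli* 28 (2022). arXiv:1902.01219.
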